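\documentclass[twoside,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\defemph}[1]{\textbf{\textsl{#1}}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PPP}{\mathrm{PP}^{\mathrm{PP}^{\mathrm{PP}}}}

\begin{document}

\title{\Large An Elementary Approach to Positivity for\\
Linear Recurrence Sequences of Low Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ouaknine and Worrell proved that, for integer linear recurrence
sequences of order at most $5$, Ultimate Positivity is decidable in
polynomial time and Positivity is decidable within the Counting
Hierarchy. Their argument rests on the Baker--W\"ustholz bound for
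linear forms in logarithms, Masser's bound on multiplicative relations,
and Renegar's algorithm for the theory of the reals. We give a short
proof, with the same complexity bounds, that needs none of the three.
The one Diophantine inequality required is proved here in about a page,
from the pigeonhole principle, a Wronskian, and Liouville's inequality.
We also shorten the proof of their hardness results at order $6$.
\end{abstract}

\section{Introduction}

An integer \defemph{linear recurrence sequence (LRS)} of
\defemph{order} $k$ is a sequence $\uu=\langle u_n\rangle_{n=0}^\infty$
of integers satisfying
\begin{equation}\label{rec}
u_{n+k}=a_1u_{n+k-1}+\dots+a_ku_n \qquad (n\ge0),
\end{equation}
where $a_1,\dots,a_k\in\mathbb Z$ and $a_k\ne0$. As input to an
algorithm, it is specified by $a_1,\dots,a_k,u_0,\dots,u_{k-1}$ in
binary, and $\|\uu\|$ denotes the length of this input. Two questions
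about the signs of its terms concern us:
\begin{itemize}
\item The \defemph{Positivity Problem}: is $u_n\ge0$ for every $n$?
\item The \defemph{Ultimate Positivity Problem}: is $u_n\ge0$ for every
sufficiently large $n$?
\end{itemize}
We call $\uu$ \emph{positive} or \emph{ultimately positive} accordingly.

Positivity was shown decidable at order $2$ by Halava, Harju, and
Hirvensalo~\cite{HHH06}, and at order $3$ by Laohakosol and
Tangsupphathawat~\cite{LT09}. Ouaknine and Worrell~\cite{OW14} then
settled both problems up to order $5$ and exhibited a number-theoretic
obstacle at order $6$. They later reached order $9$ for Positivity in
the absence of repeated roots, again through Baker's
theorem~\cite{OW14b}. See~\cite{Survey} for a recent survey.

We give new proofs of all the main results of~\cite{OW14}:
\begin{itemize}
\item Up to order $5$, Positivity lies in $\mathrm{coNP}^{\PPP}$.
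\item Up to order $5$, Ultimate Positivity is decidable in polynomial
time.
\item An algorithm for either problem at order $6$ would make certain
Diophantine approximation constants computable (Section~\ref{hardness}).
\end{itemize}

The main simplification concerns the critical case, in which a term of
size $|\lambda^n-\beta|^2$, with $\lambda$ and $\beta$ algebraic and on
the unit circle, competes with an exponentially small error.
In~\cite{OW14} the theorem of Baker and W\"ustholz~\cite{BW93} bounds
this term below by an inverse polynomial in $n$. Much less is needed.
It is enough that $|\lambda^n-\beta|\ge e^{-\varepsilon n}$ beyond a
threshold polynomial in $1/\varepsilon$ and the heights, and this has a
short direct proof (Theorem~\ref{approx}). There are two further
simplifications. First, the case analysis is governed by one criterion:
after a standard reduction, $\uu$ is ultimately positive exactly when its
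leading part is never negative. Second, by working in a torsion-free
group we replace the theorems of Masser~\cite{Mas88} and
Renegar~\cite{Ren92} with a comparison of heights and a sign test for a
polynomial in one variable.

As a statement, Theorem~\ref{approx} is a weak consequence of Baker's
theory; our contribution is the short proof. It belongs to the
Thue--Siegel method, and its ingredients have a history.
Bombieri~\cite{Bom93} used that method, with a form of Dyson's lemma, to
obtain effective approximation results in multiplicative groups. The
preliminary use of the pigeonhole principle goes back to Stark and
Bombieri; see~\cite{BB00,CDT25}. The closest work is that of Bombieri and
Cohen~\cite{BC03}, who replaced Dyson's lemma by a Wronskian argument in
the non-archimedean case and noted that their methods should carry over
to the archimedean one. Calegari, Dimitrov, and Tang~\cite{CDT25}
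outline a further route, through holonomy bounds. These papers aim at
sharper and more general estimates, whereas we can afford to bound
everything by powers of a single quantity. From~\cite{OW14} we retain
the division into cases by the number of dominant roots, the final search
with a $\mathrm{PosSLP}$ oracle, and the sequences used for hardness.

\section{Linear Recurrence Sequences}
\label{lrs}

The following background can be found in~\cite{BOOK}. The
\defemph{characteristic roots} of~(\ref{rec}) are the roots of
$x^k-a_1x^{k-1}-\dots-a_k$. There is a unique expansion
\begin{equation}\label{exppoly}
u_n=\sum_\gamma C_\gamma(n)\,\gamma^n
\end{equation}
over the distinct characteristic roots, in which $C_\gamma$ is a
polynomial of degree less than the multiplicity of $\gamma$. Its
coefficients solve a linear system given by the initial values, and
uniqueness implies $C_{\overline\gamma}=\overline{C_\gamma}$. We also
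have the matrix form $u_n=\vec x^{\,T}U^n\vec y$, where $U$ is the
companion matrix of the recurrence and $\vec x,\vec y$ are integer vectors.

Call $\uu$ \defemph{torsion-free} if the multiplicative group generated
by its characteristic roots contains no root of unity other than $1$.
This slightly strengthens the usual notion of non-degeneracy, and is
achieved in the same way. Let $k\le5$, so that the splitting field of the
characteristic polynomial has degree at most $120$. Fix once and for all
a positive integer $w$ such that $\zeta^w=1$ for each of the finitely
many roots of unity $\zeta$ of degree at most $120$. By the
Cayley--Hamilton theorem for $U^w$, the subsequences
$\langle u_{wn+j}\rangle_{n=0}^\infty$, $0\le j<w$, are integer LRS of
order $k$ with characteristic roots $\gamma^w$. They can be computed in
polynomial time, since $w$ is a constant. They are torsion-free: each
element of the group in question is $g^w$ for some $g$ in the splitting
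field, and if $g^w$ is a root of unity then so is $g$, whence $g^w=1$.
Since $\uu$ is (ultimately) positive if and only if all these
subsequences are, it suffices to treat torsion-free LRS.

Rational LRS bring nothing new. If $b>0$ is a common denominator of the
coefficients and initial values, then $\langle b^{n+1}u_n\rangle$ is an
integer LRS with the same order and the same signs.

\section{Mathematical Tools}
\label{tools}

We first list the standard facts that we take for granted, and then prove
the Diophantine inequality.

\subsection{Standard Facts.}

Write $h$ for the absolute logarithmic Weil height, so that
$h(\alpha\beta)\le h(\alpha)+h(\beta)$ and $h(\alpha^n)=|n|h(\alpha)$
for $n\in\mathbb Z$. We use four textbook results.

\begin{description}
\item[Siegel's lemma] \cite[\S2.9]{BGu06}. A homogeneous system of $K$
linear equations in $M>K$ unknowns, with integer coefficients of modulus
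at most $B\ge1$, has a non-zero integer solution with entries of modulus
at most $(MB)^{K/(M-K)}$. (This is an application of the pigeonhole
principle.)

\item[Liouville's inequality] \cite[Chap.~3]{Wal00}. Let $\alpha,\eta$
lie in a number field of degree at most $d$. Let $P\in\mathbb Z[x,y]$
have degree at most $R$ in $x$ and at most $S$ in $y$, and let the moduli
of its coefficients sum to at most $L$. If $P(\alpha,\eta)\ne0$, then
$|P(\alpha,\eta)|\ge\bigl(Le^{Rh(\alpha)+Sh(\eta)}\bigr)^{-d}$.

\item[The height gap] \cite[\S\S1.5--1.6]{BGu06}. For each $d$ there is
$h_0>0$ such that every non-zero algebraic number of degree at most $d$,
other than a root of unity, has height at least $h_0$. (Such numbers have
positive height, and only finitely many have height below $1$.)

\item[Kronecker's theorem] \cite[Chap.~XXIII]{HW}. If
$\lambda_1,\dots,\lambda_m$ have modulus $1$ and are multiplicatively
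independent, then the points $(\lambda_1^n,\dots,\lambda_m^n)$,
$n\in\mathbb N$, are dense in the product of $m$ unit circles. We need
only $m\le2$.
\end{description}

We write $\poly$ for any quantity bounded by a fixed polynomial in
$\|\uu\|$. For $k\le5$, consider the numbers obtained from the
characteristic roots and the coefficients in~(\ref{exppoly}) by a bounded
number of field operations, conjugations, and absolute values. They have
bounded degree and height $\poly$. By Liouville's inequality, the
non-zero ones therefore have modulus between $2^{-\poly}$ and
$2^{\poly}$. In polynomial time one can compute these numbers, raise them
to powers of magnitude $\poly$, test equality, and compare real values.
The real roots of a non-zero polynomial in $\mathbb Q[t]$, of any degree,
can also be isolated in polynomial time. See~\cite{Coh93,BPR06} for these
algorithms.

Finally, $\mathrm{PosSLP}$ asks whether a circuit with inputs $0,1$ and
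gates $+,-,\times$ outputs a positive integer. Allender \emph{et
al.}~\cite{ABK09} proved that $\mathrm{PosSLP}\in\mathrm P^{\PPP}$. As
in~\cite{OW14}, this serves only to name the final complexity class.

\subsection{Powers on the Unit Circle.}

Let $\ord_zF$ denote the order of vanishing of a polynomial $F$ at $z$.

\begin{lemma}\label{wronskian}
Let $R,S,N$ be positive integers with $R\le N$, and let
$P_0,\dots,P_{S-1}\in\mathbb C[x]$ have degree less than $R$ and not all
be zero. Given $\omega\neq0$, put
\[
F=\sum_{s<S}P_s(x)\,x^{sN},\qquad G=\sum_{s<S}\omega^sP_s(x)\,x^{sN}.
\]
Then $\ord_1F+\ord_\alpha G<RS+S$ for every
$\alpha\in\mathbb C\setminus\{0,1\}$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_p$ be the non-zero polynomials among the $P_sx^{sN}$,
and let
\[
W=\det\Bigl(\bigl(x\tfrac{d}{dx}\bigr)^{i-1}f_j\Bigr)_{1\le i,j\le p}.
\]
The coefficient of $W$ in degree $\sum_j\deg f_j$ is the product of the
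leading coefficients of the $f_j$ and the Vandermonde determinant of
their degrees. These degrees are distinct, so $W\ne0$. Each column is a
power of $x$ times a column of polynomials of degree less than $R$. Hence
$W$ has at most $p(R-1)$ non-zero roots, counted with multiplicity.

Replacing $f_1$ by $F$ or by $G$ multiplies $W$ by a non-zero constant.
Thus $\ord_1W\ge\ord_1F-(p-1)$ and
$\ord_\alpha W\ge\ord_\alpha G-(p-1)$. It follows that
$\ord_1F+\ord_\alpha G\le p(R-1)+2(p-1)<RS+S$.
\end{proof}

\begin{theorem}\label{approx}
Let $\lambda,\beta$ have modulus $1$ and lie in a number field of degree
at most $d$, with $\lambda$ not a root of unity. Let $H\ge1$ be an
integer bounding their heights, let $0<\varepsilon<1$, and put
$A=\lceil(160dH/\varepsilon)^2\rceil$ and $Q=7(3A)^{80d}$. Then
\[
|\lambda^n-\beta|\ge e^{-\varepsilon n}
\qquad\text{for all } n\ge Q^2A^2H .
\]
In particular, for fixed $d$ the threshold is polynomial in
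$H/\varepsilon$.
\end{theorem}

The idea is to take a power $\alpha$ of $\lambda$ close to $1$, and a
polynomial $F$ that vanishes to high order at $1$ and so is very small,
with its low derivatives, at $\alpha$. If $\lambda^n$ were too close to
$\beta$, then $F$ would be close to its twist $G$ by
$\omega=\beta\lambda^{-n}$. But some low derivative of $G$ at $\alpha$
gives a non-zero algebraic number of modest height, which cannot be so small.

\begin{proof}
\emph{Parameters.} Two of the points $1,\lambda,\dots,\lambda^Q$ are
within $2\pi/Q$ of each other. Hence there is $q\in\{1,\dots,Q\}$ such
that $\alpha=\lambda^q$ satisfies
\begin{equation}\label{close}
0<|\alpha-1|\le(3A)^{-80d}.
\end{equation}
Write $n=qAR+j$ with $0\le j<qA$. The assumption on $n$ gives
$R\ge qAH\ge4$. Set
\[
N=AR,\quad S=4qH,\quad M=RS,\quad B=(3A)^M,\quad
\omega=\beta\lambda^{-n},\quad \eta=\omega\alpha^N=\beta\lambda^{-j}.
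\]
Then $h(\alpha)\le S$, $h(\eta)\le qAH\le R$, and $M\le4Hn/A$. Each of
$S$, $M$, $2^M$, $e^M$ is at most $B$. All sums below run over the $M$
pairs $(r,s)$ with $0\le r<R$ and $0\le s<S$. Since $r+sN<SN=AM$, we have
\[
\binom{r+sN}{i}\le\frac{(AM)^i}{i!}\le A^Me^M\le B\qquad(0\le i\le M).
\]

\emph{The auxiliary polynomial.} Let $K=3M/4$, an integer. Siegel's lemma
gives integers $c_{rs}$, not all zero and of modulus at most $(MB)^3$,
with $\sum c_{rs}\binom{r+sN}{i}=0$ for $0\le i<K$. In other words,
$F=\sum c_{rs}x^{r+sN}$ satisfies $\ord_1F\ge K$. Moreover,
\begin{equation}\label{length}
\sum|c_{rs}|\binom{r+sN}{i}\le M^4B^4\le B^8\qquad(0\le i\le M).
\end{equation}

\emph{A lower bound.} Let $G=\sum c_{rs}\omega^sx^{r+sN}$ and
$T=\ord_\alpha G$. Lemma~\ref{wronskian} gives $T<M/4+S\le M/2$. The
number
\[
\xi=\alpha^T\,\frac{G^{(T)}(\alpha)}{T!}
=\sum c_{rs}\binom{r+sN}{T}\alpha^r\eta^s
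\]
is non-zero, so Liouville's inequality and~(\ref{length}) yield
\begin{equation}\label{lower}
|\xi|\ge\bigl(B^8e^{2M}\bigr)^{-d}\ge B^{-10d}.
\end{equation}

\emph{An upper bound.} We have
$|\omega^s-1|\le s|\omega-1|\le B|\lambda^n-\beta|$. By~(\ref{length}),
\[
\Bigl|\xi-\alpha^T\,\frac{F^{(T)}(\alpha)}{T!}\Bigr|
\le B^9\,|\lambda^n-\beta| .
\]
Also by~(\ref{length}), $|F^{(K)}|\le K!\,B^8$ on the closed unit disc.
Now $F^{(T)}$ vanishes at $1$ to order at least $K-T\ge M/4$. Taylor's
formula along the chord from $1$ to $\alpha$, together
with~(\ref{close}), gives
\[
\frac{|F^{(T)}(\alpha)|}{T!}\le\binom KT B^8\,|\alpha-1|^{K-T}
\le B^{9}B^{-20d}.
\]
Therefore $|\xi|\le B^9\bigl(|\lambda^n-\beta|+B^{-20d}\bigr)$.

Comparing this with~(\ref{lower}), we obtain
$|\lambda^n-\beta|\ge B^{-19d}-B^{-20d}\ge B^{-20d}$. Finally,
$\log(3A)\le2\sqrt A$, so
\[
20d\log B=20dM\log(3A)\le\frac{160dHn}{\sqrt A}\le\varepsilon n .
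\qedhere
\]
\end{proof}

\section{Decidability and Complexity}
\label{decidability}

We can now prove the two upper bounds of~\cite{OW14}.

\begin{theorem}\label{thm-pos}
For integer LRS of order at most $5$, Positivity belongs to
$\mathrm{coNP}^{\PPP}$.
\end{theorem}

\begin{theorem}\label{thm-upos}
For integer LRS of order at most $5$, Ultimate Positivity can be decided
in polynomial time.
\end{theorem}

By Section~\ref{lrs}, we may assume that $\uu$ is torsion-free. We may
also assume that it is not identically zero. Discard from~(\ref{exppoly})
the roots with $C_\gamma=0$. Let $\rho$ be the largest modulus of a
remaining root, and let $\ell$ be the largest degree of $C_\gamma$ among
the roots of modulus $\rho$. The \defemph{leading roots}
$\gamma_1,\dots,\gamma_m$ are those with $|\gamma|=\rho$ and
$\deg C_\gamma=\ell$. Each has multiplicity greater than $\ell$, so
\begin{equation}\label{count}
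m(\ell+1)\le5 .
\end{equation}
Let $\lambda_j=\gamma_j/\rho$ and let $c_j\ne0$ be the leading
coefficient of $C_{\gamma_j}$. For $n\ge1$, write
\begin{equation}\label{split}
\frac{u_n}{n^\ell\rho^n}=f(n)+r(n),\qquad\text{where}\qquad
f(n)=\sum_{j=1}^mc_j\lambda_j^n .
\end{equation}
The real sequence $f$ is the \defemph{leading part} of $\uu$. Both
theorems follow from the next statement.

\begin{proposition}\label{criterion}
With $\uu$ and $f$ as above:
\begin{enumerate}
\item[(a)] If $f$ takes a negative value, then $\uu$ is not ultimately
positive.
\item[(b)] If $f\ge0$, then $u_n\ge0$ for all $n$ beyond a threshold
$2^{\poly}$.
\item[(c)] Whether $f\ge0$ can be decided in polynomial time.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm-pos} and~\ref{thm-upos}]
By (a) and (b), $\uu$ is ultimately positive if and only if $f\ge0$, so
(c) gives Theorem~\ref{thm-upos}. By (b), $\uu$ fails to be positive if
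and only if it is not ultimately positive or has a negative term below
the threshold. In the latter case we guess the index $n$, which has
polynomially many bits. Repeated squaring of $U$ gives a circuit of
polynomial size for $-u_n$, and one $\mathrm{PosSLP}$ query checks the
guess. The complement of Positivity thus lies in
$\mathrm{NP}^{\mathrm{PosSLP}}\subseteq\mathrm{NP}^{\PPP}$.
\end{proof}

It remains to prove Proposition~\ref{criterion}. We first show that there
are $D\le2^{\poly}$ and $\delta\in(0,1)$, with $1/\delta\le2^{\poly}$,
such that for all $n\ge1$,
\begin{equation}\label{error}
|r(n)|\le D/n,\qquad\text{and}\qquad
|r(n)|\le De^{-\delta n}\ \text{ if }\ell=0 .
\end{equation}
Indeed, $r(n)$ is a sum of at most four terms
$b\,n^{i-\ell}(\gamma/\rho)^n$ with $0\le i\le4$ and $|b|\le2^{\poly}$.
A term with $|\gamma|=\rho$ has $i<\ell$, so it is at most $|b|/n$ in
modulus, and there is no such term when $\ell=0$. For the other terms,
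the positive number $1-|\gamma|/\rho$ is at least $2^{-\poly}$ by
Section~\ref{tools}, and we choose $\delta$ so that it is at least
$2\delta$. Each of these terms then has modulus at most
$|b|n^4e^{-2\delta n}\le24|b|\delta^{-4}e^{-\delta n}$. Since
$e^{-\delta n}\le1/(\delta n)$, we obtain~(\ref{error}).

For (a), suppose that $f(n_0)<0$. By the pigeonhole principle, there are
arbitrarily large $g$ for which all the $\lambda_j^g$ are as close to $1$
as we wish. Hence $f(n)<f(n_0)/2$ for infinitely many $n$, and (a)
follows because $r(n)\to0$.

For (b) and (c), suppose first that no $\lambda_j$ equals $1$. Then $f$
takes a negative value, as is well known (cf.~\cite{BG07}). Otherwise,
summing geometric series would give the contradiction
\[
|c_1|=\lim_{N\to\infty}\Bigl|\frac1N\sum_{n<N}f(n)\lambda_1^{-n}\Bigr|
\le\lim_{N\to\infty}\frac1N\sum_{n<N}f(n)=0 .
\]
We may therefore assume that $\rho$ is itself a leading root. The
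$\lambda_j$ then lie in the torsion-free group generated by the
characteristic roots. Those other than $1$ are not roots of unity, so
they are non-real and come in conjugate pairs, with conjugate
coefficients. Thus $m$ is $1$, $3$, or $5$.

\subsection{One Leading Root.}

Here $f$ is a non-zero real constant $a$, whose sign we can test. If
$a>0$, then~(\ref{error}) gives $u_n>0$ for $n>D/a$, and
$D/a\le2^{\poly}$.

\subsection{Three Leading Roots.}

By~(\ref{count}) we have $\ell=0$. With a change of notation, and setting
$\beta=-\overline c/|c|$,
\[
f(n)=a+c\lambda^n+\overline c\,\overline\lambda{}^n
=(a-2|c|)+|c|\,|\lambda^n-\beta|^2 .
\]
The powers of $\lambda$ are dense in the unit circle, so $f\ge0$ if and
only if $a\ge2|c|$, which we can test. Suppose that this holds. Apply
Theorem~\ref{approx} with $d$ bounded, $H=\poly$, and
$\varepsilon=\delta/4$. Together with~(\ref{error}), it shows that beyond
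a threshold $2^{\poly}$,
\[
u_n/\rho^n\ge|c|e^{-\delta n/2}-De^{-\delta n}.
\]
The right-hand side is non-negative once $n\ge(2/\delta)\log(D/|c|)$, a
bound that is again at most $2^{\poly}$.

\subsection{Five Leading Roots.}

Now all the characteristic roots are simple and leading. So
$u_n=\rho^nf(n)$, and (b) is immediate. For (c), renumber so that
\[
f(n)=a+2\operatorname{Re}\bigl(c_1\lambda_1^n+c_2\lambda_2^n\bigr).
\]
The group generated by $\lambda_1$ and $\lambda_2$ is non-trivial and
torsion-free. Hence either $\lambda_1,\lambda_2$ are multiplicatively
independent, or the group is infinite cyclic. In the second case, a
generator $\mu$ has bounded degree, and $\lambda_i=\mu^{e_i}$ for coprime
integers $e_1,e_2$. The height gap gives
\[
|e_i|=h(\lambda_i)/h(\mu)\le h(\lambda_i)/h_0\le E
\]
for some integer $E=\poly$. We therefore test, in polynomial time, all
coprime pairs $(e_1,e_2)$ with $|e_i|\le E$ for the relation
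$\lambda_1^{e_2}=\lambda_2^{e_1}$.

If no pair passes, then $\lambda_1,\lambda_2$ are independent. By
Kronecker's theorem, $f\ge0$ if and only if $a\ge2|c_1|+2|c_2|$.

If a pair passes, take integers $x,y$ with $xe_1+ye_2=1$. Then
$\mu=\lambda_1^x\lambda_2^y$ satisfies $\lambda_i=\mu^{e_i}$, and its
powers are dense in the unit circle. So $f\ge0$ if and only if
$a+2\operatorname{Re}(c_1z^{e_1}+c_2z^{e_2})\ge0$ whenever $|z|=1$.
Substitute $z=(1+it)/(1-it)$ and multiply by $(1+t^2)^E$. The condition
becomes the non-negativity on $\mathbb R$ of
\[
P(t)=a(1+t^2)^E+2\operatorname{Re}\sum_{j=1}^2
c_j(1+it)^{E+e_j}(1-it)^{E-e_j}.
\]
This polynomial is non-zero, as $f$ is. It has degree at most $2E$ and
coefficients of polynomial size in a real number field of bounded degree.
Its norm, the product of its conjugates, is a non-zero polynomial in
$\mathbb Q[t]$ that we can compute in polynomial time. Isolate the real
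roots of the norm, and choose a rational point in each of the open
intervals into which they divide $\mathbb R$. The sign of $P$ is constant
on each interval, so evaluating $P$ at these points decides whether
$P\ge0$.

Proposition~\ref{criterion} is now proved, and with it
Theorems~\ref{thm-pos} and~\ref{thm-upos}.\qed

\section{Hardness at Order Six}
\label{hardness}

Let $[x]$ be the distance from $x$ to the nearest integer. The
\defemph{Lagrange constant} and the \defemph{type} of an irrational
number $t$ are, respectively,
\[
L_\infty(t)=\liminf_{n\to\infty}n[nt]\qquad\text{and}\qquad
L(t)=\inf_{n\ge1}n[nt].
\]
Both are at most $1$, by Dirichlet's approximation theorem. Let
$\mathcal T$ be the set of numbers $\arg(p+qi)/2\pi$, where $p,q$ are
non-zero rationals with $p^2+q^2=1$. These numbers are irrational, since
$\pm1$ and $\pm i$ are the only roots of unity in $\mathbb Q(i)$. A real
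number is \defemph{computable} if some algorithm approximates it to any
requested precision. The hardness results of~\cite{OW14} read as follows.

\begin{theorem}\label{hard-up}
If Ultimate Positivity is decidable for integer LRS of order $6$, then
$L_\infty(t)$ is computable for every $t\in\mathcal T$.
\end{theorem}

\begin{theorem}\label{hard-p}
If Positivity is decidable for integer LRS of order $6$, then $L(t)$ is
computable for every $t\in\mathcal T$.
\end{theorem}

\begin{proof}[Proof of both theorems]
Let $\theta=2\pi t=\arg(p+qi)$ and let $r\in(0,4)$ be rational. Up to
sign, the sequences of~\cite{OW14} are
\[
u_n^\pm=n(1-\cos n\theta)\pm r\sin n\theta .
\]
They are rational LRS with characteristic polynomial
$(x-1)^2(x^2-2px+1)^2$, so the assumed algorithms apply to them and to
their tails. For $n\ge1$, put $x_n=\pi[nt]\in(0,\pi/2)$. The double-angle
formulas give
\[
\min(u_n^+,u_n^-)=(n\tan x_n-r)\sin2x_n .
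\]
Thus both terms are non-negative exactly when $x_n\ge\arctan(r/n)$. Since
$y-y^3/3\le\arctan y\le y$ for $y\ge0$, and $r^3/3<22$, we obtain
\begin{equation}\label{dichotomy}
nx_n\ge r-22/n^2\ \text{ if both terms are non-negative},
\qquad nx_n<r\ \text{ otherwise}.
\end{equation}

If both sequences are ultimately positive, then~(\ref{dichotomy}) gives
$\pi L_\infty(t)\ge r$, and if not, it gives $\pi L_\infty(t)\le r$.
Bisection on $[0,4]$ therefore computes $\pi L_\infty(t)$, which proves
Theorem~\ref{hard-up}.

For Theorem~\ref{hard-p}, fix $N\ge1$ and let
$s_N=\inf_{n\ge N}nx_n\in[0,\pi]$. If both tails
$\langle u_n^\pm\rangle_{n=N}^\infty$ are positive, then
$s_N\ge r-22/N^2$, and if not, then $s_N<r$. Bisection locates $s_N$ to
within $23/N^2$. Now $\pi L(t)$ is the minimum of $s_N$ and the finitely
many computable numbers $nx_n$ with $1\le n<N$. Taking $N$ large, we
approximate it as closely as required.
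\end{proof}

\section{Extensions and Future Work}

The proof shows where order $5$ matters. By~(\ref{count}), a leading part
that is non-negative but comes arbitrarily close to zero forces $\ell=0$.
The error is then exponentially small, so that Theorem~\ref{approx}
suffices. At order $6$ one can have $m=3$ and $\ell=1$, as in
Section~\ref{hardness}, and the error decays only like $1/n$.

We have made no attempt to optimise constants. Both $w$ and the exponent
in the threshold of Theorem~\ref{approx} are very large, and linear forms
in logarithms remain the better tool for explicit bounds.

Two questions seem natural. Can the other uses of Baker's theorem for
LRS, such as that in~\cite{OW14b}, be replaced by equally short arguments?
And can the oracle in Theorem~\ref{thm-pos} be weakened? For the related
Skolem Problem, which asks for a zero term, a $\mathrm{coRP}$ bound is now
known up to order $4$~\cite{BOW25}.

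\end{document}
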